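\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\at}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Dimension-free limit theorems for Chatterjee's rank correlation\\ and nearest neighbor cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known limit theorems for the Azadkia--Chatterjee correlation under dependence rely on degree bounds for the nearest neighbor graph, and these bounds are lost in high dimension. We show that (a) the central limit theorem about the mean is false in Hilbert space; (b) once the coefficient is centered at its out-of-sample value and studentized, it obeys a Berry--Esseen bound of order $n^{-1/2}$ away from degenerate variance, and a tail bound with the Gaussian exponent, with absolute constants, for every distribution on every separable metric space; and (c) the same is true of the leave-one-out error of nearest neighbor, bagged and kernel rules. This yields asymptotically exact intervals for the error of the $k$-nearest neighbor classifier in any dimension. It also yields lower confidence bounds for Chatterjee's dependence measure that need no smoothness or sample splitting and remain valid after selection among exponentially many feature sets. The proof rests on a Stein identity with random variance.
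\end{abstract}

\section{Introduction}

Let $X$ take values in a separable metric space $(\mathcal X,\rho)$, and let $Y$ be real with distribution function $F$. Write $G_X(t):=\P(Y\ge t\mid X)$, and let $\tilde Y$ be a conditionally independent copy of $Y$ given $X$. For continuous $F$, the dependence measure of Dette, Siburg and Stoimenov (2013) is
\[
\xi=\xi(X,Y):=6\int\Var[G_X(t)]\dd F(t)=6\,\E[F(Y\wedge\tilde Y)]-2 .
\]
It vanishes exactly under independence and equals one exactly when $Y$ is a function of $X$.

Let $S=(Z_1,\dots,Z_n)$, $n\ge3$, consist of independent copies $Z_i=(X_i,Y_i)$ of $(X,Y)$, with common law $P$. Put $R_i:=\sum_j\ind(Y_j\le Y_i)$, and let $N_k(i)$ be the index of the $k$-th nearest neighbor (NN) of $X_i$. Distance ties are broken by index, or by independent random priorities that are regarded as part of $Z_i$. Extending Chatterjee (2021), Azadkia and Chatterjee (2021) estimate $\xi$ by
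\[
\xi_n:=\frac6{n^2-1}\sum_{i=1}^n R_i\wedge R_{N_1(i)}-\frac{2n+1}{n-1}.
\]

Lin and Han (2022) proved that $(\xi_n-\E\xi_n)/\sqrt{\Var[\xi_n]}$ is asymptotically normal for every fixed continuous law on $\bR^d\times\bR$ under which $Y$ is not a function of $X$. Their argument uses the fact that a point of $\bR^d$ is the NN of boundedly many others. The bound is exponential in $d$. For high-dimensional or functional data, a single observation, called a hub, can be the NN of much of the sample. Is there a limit theory that depends on neither the distribution nor the dimension?

We show that there is, provided the centering is changed. Let $(X,Y)$ be a fresh observation, and let $\hat Y$ be the response of the sample point nearest to $X$. The \emph{out-of-sample coefficient} is
\[
\xi_n^\circ:=6\,\E[F(Y\wedge\hat Y)\mid S]-2 .
\]
This is $\xi$ with the ideal copy $\tilde Y$ replaced by the copy that the data supply. Define
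\[
A_i:=R_i\wedge R_{N_1(i)},\qquad A_i':=A_i-R_i\wedge R_{N_2(i)},\qquad B_i:=\big|\{j:A_j\ge R_i\}\big|,
\]
let $\bar A$ be the average of the $A_i$, and set
\begin{equation}\label{eq:sigma}
\hat\sigma^2:=\frac{36}{n^3}\Big\{\sum_{i=1}^n(A_i+B_i-2\bar A)^2+\sum_{i:\,N_1(N_1(i))=i}A_i'A_{N_1(i)}'\Big\}_+ .
\end{equation}
Below, $\Phi$ is the standard normal distribution function and $z_\beta:=\Phi^{-1}(\beta)$.

\begin{theorem}[Dimension-free normality]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $(\mathcal X,\rho)$, every $P$, every $n\ge3$ and every $\sigma\in(0,1]$. Put $\Delta:=\sqrt n(\xi_n-\xi_n^\circ)$ and $\eta:=C\sigma^{-4}n^{-1/2}$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have
\[
\sup_{t\in\bR}\big|\P(\Delta\le t\hat\sigma)-\Phi(t)\big|\le\eta+\P(\hat\sigma<\sigma).
\]
\item For every $\alpha\in(0,1)$,
\[
\P\big(|\Delta|>\max\{z_{1-\alpha/2}\hat\sigma,\,2\sigma/\sqrt\alpha\}\big)\le\alpha+\eta .
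\]
The same bound holds with $\pm\Delta$ in place of $|\Delta|$ and $z_{1-\alpha}$ in place of $z_{1-\alpha/2}$.
\item For every $t\ge0$,
\[
\P\big(\pm\Delta>t(\hat\sigma\vee\sigma)\big)\le\exp\big\{-t^2/2+\eta\,(t^2+\log n)^{14}\big\}.
\]
\end{enumerate}
\end{theorem}

With $\sigma=1/\log n$, part (ii) gives intervals of length $O(n^{-1/2})$ that are asymptotically valid uniformly over all spaces and all laws.

Theorem \ref{thm:main} is a case of a general result on leave-one-out estimates. A \emph{score} is a measurable function $\phi(z,z';s)\in[-1,1]$ of two test points and a training sample $s=(z_j)_{j\in I}$, where $I\subset\{1,\dots,n\}$. The second test point accommodates ranks; an ordinary loss does not use it. A \emph{ranking} assigns to each $z$, measurably, an ordering of all possible pairs $(z_j,j)$ with no ties between different indices. Ordering by distance from $x$ is the main example.

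We call $\phi$ \emph{$k$-local} if there are rankings and positive integers $k_1+\dots+k_m\le k$ such that $\phi(z,z';s)$ depends on $s$ only through its first $k_l$ pairs in the $l$-th ranking at $z$, for $l=1,\dots,m$. A score has \emph{order $k$} if it is an average of $k$-local scores with respect to a probability measure.

Superscripts $-i$ and $-ij$ denote deletion of observations. The out-of-sample score and its leave-one-out estimate are
\[
\theta:=\iint\phi(z,z';S)\,P(\mathrm dz)P(\mathrm dz'),\qquad
\hat\theta:=\frac1{n^2}\sum_{i,j=1}^n\phi(Z_i,Z_j;S^{-i}).
\]
Define further
\begin{gather*}
\hat\ell_i:=\frac1n\sum_{m=1}^n\phi(Z_i,Z_m;S^{-i}),\qquad
\hat h_i:=\frac1n\sum_{m=1}^n\phi(Z_m,Z_i;S^{-m}),\\
\hat d_{ij}:=\hat\ell_i-\frac1n\sum_{m=1}^n\phi(Z_i,Z_m;S^{-ij}),\qquad
\hat v:=\frac1n\sum_{i=1}^n(\hat\ell_i+\hat h_i-2\hat\theta)^2+\frac1n\sum_{i\ne j}\hat d_{ij}\hat d_{ji}.
\end{gather*}

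\begin{theorem}[Leave-one-out estimates]\label{thm:loo}
Let $\phi$ be a score of order $k$, on any sample space. For every $P$, every $n\ge3$ and every $\sigma\in(0,1]$, conclusions (i)--(iii) of Theorem \ref{thm:main} hold with
\[
\Delta:=\sqrt n(\hat\theta-\theta),\qquad\hat\sigma:=\sqrt{\hat v_+},\qquad\eta:=Ck^{13}\sigma^{-4}n^{-1/2},
\]
where $C$ is an absolute constant.
\end{theorem}

Two propositions put Theorem \ref{thm:main} in context. The first shows that the last term in part (i) tends to zero in the setting of Lin and Han (2022), and also for continuous models on arbitrary separable spaces. The second shows that $\xi_n^\circ$ cannot be replaced by $\E\xi_n$.

\begin{proposition}[Nondegeneracy]\label{prop:nondeg}
Fix $P$ such that $X$ has no atoms and $F$ is continuous. Suppose that $\mathcal X$ is Euclidean space, or that the law of $Y$ given $X=x$ is weakly continuous in $x$. Then $\xi_n^\circ\to\xi$ in probability. If $Y$ is not almost surely a measurable function of $X$, then $\P(\hat\sigma<\sigma)\to0$ for some $\sigma>0$, and hence
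\[
\sqrt n(\xi_n-\xi_n^\circ)/\hat\sigma\longrightarrow N(0,1)\quad\text{in distribution}.
\]
\end{proposition}

\begin{proposition}[Failure of centering at the mean]\label{prop:fail}\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item There is a fixed atomless law of $X$ on $\ell^2$ such that, for $Y$ uniform and independent of $X$, we have $\limsup_n n\Var[\xi_n]=\infty$, and $(\xi_n-\E\xi_n)/\sqrt{\Var[\xi_n]}$ does not converge to $N(0,1)$.
\item For all large $n$ and all $d\ge40\log n$, there are laws $P_0,P_1$ on $\bR^d\times\bR$, with continuous distribution functions, that have the following property. Any interval that covers $\E\xi_n$ with probability at least $1-\alpha$ under both laws has length at least $1$ with $P_0$-probability at least $1-5\alpha$.
\end{enumerate}
\end{proposition}

\begin{remark}
The rate $n^{-1/2}$ in Theorem \ref{thm:loo}(i) cannot be improved: for $\phi=y$ with $Y$ a fair coin and $n$ even, $\P(\Delta=0)$ is of that order. We have not optimized the powers of $k$, $\sigma$ and $t^2+\log n$.
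\end{remark}

\begin{remark}
Theorem \ref{thm:main} also holds for Chatterjee's original coefficient when $X$ and $Y$ are real and continuous. Rank the sample by moving to the right of $x$ and then wrapping around. The resulting $\xi_n$ is within $3/(n+1)$ of Chatterjee's coefficient, an error that the proof absorbs. The second sum in \eqref{eq:sigma} is then empty.
\end{remark}

We give two applications of Theorem \ref{thm:loo}. For the first, let $Y\in\{0,1\}$, let $k\le n-2$ be odd, and consider the $k$-NN majority rule. Let $L_n$ be its error probability given $S$, and let $\hat L_n$ be its leave-one-out error. Let $M_n$ count the unordered pairs of observations in which deleting either member changes the leave-one-out prediction at the other.

\begin{corollary}\label{cor:knn}
If the Bayes error $L^*$ is positive, then for every $(\mathcal X,\rho)$ and every $P$,
\[
\sup_{t\in\bR}\Big|\P\Big(\sqrt n(\hat L_n-L_n)\le t\sqrt{\hat L_n(1-\hat L_n)+2M_n/n}\Big)-\Phi(t)\Big|\le\frac{Ck^{13}}{(L^*)^2\sqrt n}.
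\]
\end{corollary}

The second application concerns $\xi$ itself. The center $\xi_n^\circ$ is random, and Theorem \ref{thm:main} does not bound its distance from $\xi$. A different score gives one-sided control of $\xi$. Let $\hat G(t\mid x;s):=\sum_jw_j\ind(y_j\ge t)$, with either of the following weights:
\begin{itemize}[itemsep=0pt]
\item bagged NN weights, equal to $\pi(1-\pi)^{a-1}$ for the $a$-th NN of $x$, where $\pi\in(0,1]$;
\item Nadaraya--Watson weights $\kappa(x,x_j)/\sum_m\kappa(x,x_m)$, where $\kappa\ge0$ is any kernel and $0/0:=0$.
\end{itemize}
The Brier score $\phi(z,z';s):=\{\ind(y\ge y')-\hat G(y'\mid x;s)\}^2$ has order $2$ for every $\pi$ and every $\kappa$.

\begin{corollary}\label{cor:xi}
Let $F$ be continuous, $\alpha\in(0,1)$ and $\sigma\in(0,1]$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Compute $\hat\theta$ and $\hat\sigma$ from a Brier score. With probability at least $1-\alpha-C\sigma^{-4}n^{-1/2}$,
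\[
\xi\ge1-6\hat\theta-6n^{-1/2}\max\{z_{1-\alpha}\hat\sigma,\,2\sigma/\sqrt\alpha\}.
\]
\item Let $X^{(1)},\dots,X^{(M)}$ be fixed measurable functions of $X$, and compute $\hat\theta_m$ and $\hat\sigma_m$ from a Brier score based on $X^{(m)}$. With probability at least $1-\alpha\exp\{C\sigma^{-4}n^{-1/2}\log^{14}(nM/\alpha)\}$,
\[
\xi(X^{(m)},Y)\ge1-6\hat\theta_m-6(\hat\sigma_m\vee\sigma)\sqrt{2\log(M/\alpha)/n}\quad\text{for all }m\le M .
\]
\end{enumerate}
\end{corollary}

Part (i) gives a test of $H_0:\xi\le\xi_0$ that is valid uniformly over all laws with continuous $F$, in all dimensions. Lin and Han (2022) treated this hypothesis for $d=1$, under smoothness and tail conditions. Part (ii) allows $\log M=o(n^{1/28})$ for fixed $\sigma$. It therefore covers any data-driven choice of at most $s$ out of $d$ features when $s\log d=o(n^{1/28})$, for instance by the FOCI algorithm of Azadkia and Chatterjee (2021).

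\begin{remark}
The gap between $\xi$ and $1-6\theta$ is six times the integrated squared error of $\hat G$; see \eqref{eq:brier}. If $X\in\bR^d$ has a density, $\pi\to0$ and $n\pi\to\infty$, this error tends to zero by the theorem of Stone (1977). The lower bound in part (i) then converges to $\xi$ in probability, with no smoothness assumption.
\end{remark}

\subsection{Related literature}

The closest results on $\xi_n$ are the following.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Under independence, central limit theorems (CLTs) are due to Chatterjee (2021), Deb, Ghosal and Sen (2020), and Shi, Drton and Han (2021). H\"ormann and Strenger (2024) showed that NN degrees can grow polynomially for functional data. They proved a CLT under independence with a growth restriction on the maximal degree.
\item Under dependence, the CLT of Lin and Han (2022) combines a H\'ajek representation with the method of Chatterjee (2008). Kroll (2024) extended the univariate result, and Gao, Han and Li (2026) treated the conditional coefficient. The function $H$ in our proof is a random version of the rank correction that Lin and Han found.
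\item Azadkia, Chen and Han (2025) and Dette and Han (2026) obtain two-sided inference on $\xi$ under rate conditions on a regression estimator. Chen, He and Chen (2026) do so for a related coefficient on metric spaces, assuming bounded NN degrees.
\end{enumerate}
For leave-one-out estimates, the closest results are these.
\begin{enumerate}[label=(\arabic*),itemsep=0pt,start=4]
\item Rogers and Wagner (1978) bounded the mean squared error for local rules by $O(k/n)$, free of distribution and dimension. Their bound suggests our centering. The exponential inequalities of Devroye and Wagner (1979) and Celisse and Mary-Huard (2018) involve a constant that is exponential in $d$.
\item Austern and Zhou (2020) and Bayle, Bayle, Janson and Mackey (2020) prove CLTs about the random test error; see also Lei (2025). Their sufficient conditions for leave-one-out require one observation to change the (centered) loss by $o(1/n)$ in mean square, which makes the estimate asymptotically linear. With a fixed number of neighbors and noisy responses, the change is typically of exact order $1/n$, and the second term of $\hat v$ does not vanish. A recent preprint (arXiv:2612.41595) obtains normal limits without this stability for models in the proportional regime.
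\item Bounding a dependence measure from below by the risk of a fitted predictor is the idea behind the floodgate method of Zhang and Janson (2020).
\end{enumerate}
We know of no earlier normal approximation, for $\xi_n$ or for the leave-one-out error of an NN rule, that is free of both distribution and dimension.

\subsection{Proof sketch}

Up to a bounded error, $n(\hat\theta-\theta)$ is a sum $W=\sum_ig_i$ in which $g_i$ has mean zero given all observations other than $Z_i$. Let $D_jg_i$ be the change in $g_i$ when $Z_j$ is deleted. The rows of the matrix $(D_jg_i)$ have bounded $\ell^1$ norm, because each prediction uses few observations. Its columns can have norm of order $n$, because of hubs.

We never bound a column. Each column sum is again a sum of conditionally centered terms, and its second moment is controlled by rows of higher differences. The variance $\hat v$ need not concentrate, since one hub can change it by a constant. However, the total influence $\sum_j|D_j\hat v|$ is bounded, and this is enough to treat $\hat v$ as a constant in Stein's method. The outcome is the following identity, from which all three conclusions follow by choosing $f$.

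\begin{theorem}[Stein identity with random variance]\label{thm:stein}
For a score of order $k$, there are random variables $W$ and $\Xi\ge0$, on an enlarged probability space, with
\begin{gather}
|W-n(\hat\theta-\theta)|\le Ck^4,\qquad\|W\|_2\le Ck^4\sqrt n,\label{eq:W}\\
\E\Xi\le Ck^{12},\qquad\|\Xi\|_p\le C(kp)^{13}\quad\text{for even }p\ge\log n,\label{eq:Xi}
\end{gather}
that have the following property. Let $\sigma\in(0,1]$. Let $q$ and $r$ be functions of $\hat v$ that are bounded by $2/\sigma$ and have Lipschitz constants at most $5/\sigma^3$, and put $T:=rW/\sqrt n$. Let $f$ be bounded and absolutely continuous, and let $h$ be bounded and nondecreasing, with $|f'(x)-f'(y)|\le|h(x)-h(y)|$ for all $x,y$. Then
\begin{equation}\label{eq:stein}
\Big|\E\Big[q\Big\{\frac W{\sqrt n}f(T)-r\hat vf'(T)\Big\}\Big]\Big|
\le\frac1{\sigma^4\sqrt n}\,\E\Big[\Xi\,\big\{|f(T)|+|f'(T)|+|h(T)|\big\}\Big].
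\end{equation}
\end{theorem}

\begin{remark}
The sum $W$ is a discrete analogue of a Kabanov--Skorohod integral, and $\hat v$ mirrors the isometry formula for such integrals. Last, Molchanov and Schulte (2022) study their normal approximation on Poisson space, with deterministic normalization. Our treatment of the Taylor remainder uses the monotonicity device of Shao and Zhang (2019). Lemma \ref{lem:sum}(ii) and the differential inequality for the tail follow the method of Chatterjee (2007).
\end{remark}

\section{Proof of the main results}

\paragraph{Notation.}
The letter $C$ denotes an absolute constant that may change from line to line, and the constants in $O(\cdot)$ are absolute. We write $\|\cdot\|_p$ for the $L^p$ norm. The operator $\E_i$ integrates over $Z_i$ alone, and $\Pi_i:=\mathrm{Id}-\E_i$. The $\Pi_i$ are commuting orthogonal projections in $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:loo}]
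Put $\varepsilon:=k^{13}\sigma^{-4}n^{-1/2}$. By \eqref{eq:W},
\begin{equation}\label{eq:close}
|\Delta-W/\sqrt n|\le Ck^4/\sqrt n .
\end{equation}
This is the only property of $\Delta$ that we use. The statements about $-\Delta$ follow by passing to $-\phi$, which has the same $\hat v$.

\smallskip
\textbf{Part (i).} Let
\[
\chi:=(2\hat v/\sigma^2-1)_+\wedge1,\qquad r:=\{\hat v\vee(\sigma^2/2)\}^{-1/2},\qquad q:=\chi r .
\]
Then $qW/\sqrt n=\chi T$ and $qr\hat v=\chi$. Let $f$ be the bounded solution of
\[
f'(x)=xf(x)+\ind(x\le t)-\Phi(t).
\]
The functions $f$, $f'$ and $xf(x)$ are bounded by one, and $xf(x)$ is increasing (Chen, Goldstein and Shao, 2011, Lemma 2.3). We may therefore take $h(x)=xf(x)+\ind(x>t)$ in \eqref{eq:stein}, which gives
\[
\big|\E[\chi\{\ind(T\le t)-\Phi(t)\}]\big|\le C\varepsilon\quad\text{for all }t.
\]
On $\{\chi>0\}$ we have $|T-\Delta/\hat\sigma|\le C\varepsilon$ by \eqref{eq:close}. Shifting $t$ by $\pm C\varepsilon$ yields
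\begin{equation}\label{eq:weighted}
\sup_t\big|\E[\chi\{\ind(\Delta\le t\hat\sigma)-\Phi(t)\}]\big|\le C\varepsilon .
\end{equation}
Since $\E[1-\chi]\le\P(\hat\sigma<\sigma)$, part (i) follows.

\smallskip
\textbf{Part (ii).} Let $\mathcal E$ be the event in question, one-sided or two-sided. By \eqref{eq:weighted},
\[
\E[\chi\ind_{\mathcal E}]\le\alpha\,\E\chi+C\varepsilon .
\]
Now apply \eqref{eq:stein} with $r=\sqrt\alpha/\sigma$, $q=(1-\chi)r$, $f(x)=(x\vee-1)\wedge1$, $f'=\ind_{(-1,1]}$ and $h(x)=\ind(x>-1)+\ind(x>1)$. Since $r^2\hat v\le\alpha$ on $\{\chi<1\}$,
\[
\E[(1-\chi)\ind(|T|\ge1)]\le\E[(1-\chi)Tf(T)]\le\alpha\,\E[1-\chi]+C\varepsilon .
\]
On $\mathcal E$ we have $|T|\ge2-C\varepsilon$. We may assume that this is at least one, since otherwise the claim is trivial. Adding the two displays proves (ii).

\smallskip
\textbf{Part (iii).} Take $q=r=1/(\hat\sigma\vee\sigma)$, so that $r^2\hat v\le1$. For $0\le\lambda\le t$, let
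\[
f(x)=e^{\lambda(x\wedge t)},\qquad f'(x)=\lambda f(x)\ind(x\le t),\qquad h(x)=\lambda f(x)\{1+\ind(x>t)\}.
\]
Put $m(\lambda):=\E f(T)$. By \eqref{eq:stein},
\[
m'(\lambda)\le\E[Tf(T)]\le\lambda m(\lambda)+\frac{1+3t}{\sigma^4\sqrt n}\,\E[\Xi f(T)].
\]
Let $p$ be the smallest even integer with $p\ge t^2+\log n$, and put $y:=e\|\Xi\|_p$. Then $\E[\Xi\ind(\Xi>y)]\le ye^{-p}$ and $f\le e^p$, so $\E[\Xi f(T)]\le y\{m(\lambda)+1\}$.

Set $\delta:=(1+3t)y/(\sigma^4\sqrt n)$. The function $\tilde m(\lambda):=e^{-\lambda^2/2}m(\lambda)$ satisfies $\tilde m'\le\delta(\tilde m+1)$ and $\tilde m(0)=1$. Hence $\tilde m(t)\le2e^{\delta t}-1\le e^{2\delta t}$. If $\Delta>t(\hat\sigma\vee\sigma)$, then $T\wedge t\ge t-C\varepsilon$. Markov's inequality gives
\[
\P\big(\Delta>t(\hat\sigma\vee\sigma)\big)\le\exp\{-t^2/2+2\delta t+C\varepsilon t\}.
\]
By \eqref{eq:Xi}, $2\delta t+C\varepsilon t\le C\varepsilon(t^2+\log n)^{14}$, which proves (iii).
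\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi(z,z';s):=\ind(y'\le y\wedge y_{(1)})$, where $y_{(1)}$ is the response of the NN of $x$ in $s$, and put $\phi:=0$ if $s$ is empty. This score is $1$-local, and
\[
\hat\ell_i=A_i/n,\qquad\hat h_i=B_i/n,\qquad\hat\theta=\bar A/n,\qquad\hat d_{ij}=\ind(j=N_1(i))A_i'/n .
\]
Thus \eqref{eq:sigma} equals $36\hat v_+$. Moreover, $\xi_n^\circ=6\theta-2$ and $\xi_n=6\hat\theta-2+O(1/n)$. So $\sqrt n(\xi_n-\xi_n^\circ)/6$ satisfies \eqref{eq:close}, and the preceding proof applies with $\sigma/6$ in place of $\sigma$.
\end{proof}

For later use, \eqref{eq:W} also gives
\begin{equation}\label{eq:mse}
\E[(\hat\theta-\theta)^2]\le Ck^8/n,\qquad\E[(\xi_n-\xi_n^\circ)^2]\le C/n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
The four lemmas used below are proved in Appendix \ref{sec:lemmas}.

\smallskip
\textbf{Step I. Two seminorms.}
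Let $Z_i^0:=Z_i$, and let $Z_i^1,Z_i^2$ be further independent copies. A \emph{configuration} $c\in\{0,1,2,*\}^n$ determines the sample $S(c):=(Z_i^{c_i})_{i:\,c_i\ne*}$. Write $|c|$ for the number of nonzero entries of $c$.

With all the data fixed, we consider functions $u(c)$ whose values are real numbers or bounded functions of $z'$. In the second case, $|\cdot|$ is the supremum norm. We call $u$ a \emph{statistic} if $u(c)$ is a measurable function of $S(c)$. When $u$ is used as a random variable, it stands for $u(0)$.

Let $u^{-i}$ and $u^{i}$ be the functions obtained from $u$ by setting $c_i$ to $*$ and to $1$, respectively. Put
\[
D_iu:=u-u^{-i},\qquad\nabla_iu:=u-u^{i}.
\]
The operators $D_i$ commute and are idempotent, and we write $D_I:=\prod_{i\in I}D_i$. Evaluation at the $i$-th observation is denoted by
\[
u\at i(c):=\ind(c_i\ne*)\,u(c)(Z_i^{c_i}),
\]
where a real value is read as a constant function. Set $Pu:=\int u(\cdot)(z')P(\mathrm dz')$ and $P_nu:=n^{-1}\sum_iu\at i$.

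Every $u$ has a unique expansion
\[
u(c)=\sum_{e\in\{0,1,2,*\}^n}\tilde u(e)\prod_{i:\,e_i\ne0}\ind(c_i=e_i).
\]
The coefficient $\tilde u(e)$ is the alternating sum of $u$ over the $2^{|e|}$ configurations obtained by setting some nonzero entries of $e$ to zero. Define
\[
[u]_a:=\sum_{|e|\le a}|\tilde u(e)|,\qquad
[u]_a^*:=\sum_{|e|\le a,\ e\in\{0,*\}^n}|\tilde u(e)|=\sum_{|I|\le a}|D_Iu(0)| .
\]

\begin{lemma}\label{lem:alg}
For $a\le4$, and with $\partial_i$ equal to $D_i$ or $\nabla_i$,
\begin{gather*}
[uv]_a\le[u]_a[v]_a,\qquad[u\at i]_a\le6[u]_a,\qquad\sum_i[\partial_iu]_a\le C[u]_{a+1},\\
[u-\partial_iu]_a\le C[u]_{a+1},\qquad\Big[\sum_iv_i\,\partial_iu\Big]_a\le C[u]_{a+1}\max_i[v_i]_a .
\end{gather*}
The same bounds hold for the starred seminorms when $\partial_i=D_i$.
\end{lemma}

Define the statistics
\[
\phi_i(c):=\ind(c_i\ne*)\,\phi(Z_i^{c_i},\cdot\,;S(c)^{-i}),\qquad
\theta(c):=\iint\phi(z,z';S(c))P(\mathrm dz)P(\mathrm dz').
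\]
Locality enters only through the next lemma.

\begin{lemma}\label{lem:local}
There are a random variable $K\ge1$ and a constant $K_*=Ck^4$ such that
\[
[\phi_i]_4\vee[\theta]_4\le K,\qquad[\phi_i]_4^*\vee[\theta]_4^*\le K_*\qquad\text{for all }i,
\]
and $\|K\|_p\le C(kp)^4$ for every $p\ge\log n$.
\end{lemma}

\textbf{Step II. Representation as a centered sum.}
Let $H:=n^{-1}\sum_i\phi_i$. The identities
\[
\hat\ell_i=P_n\phi_i,\qquad\hat h_i=H\at i,\qquad\hat\theta=P_nH,\qquad\hat d_{ij}=P_nD_j\phi_i
\]
extend these quantities, and hence $\hat v$, to statistics. Define
\[
\mathcal C_iu:=(u^{-i}-Pu^{-i})\at i,\qquad
g_i:=P\phi_i-\theta^{-i}\at i+\mathcal C_iH,\qquad W:=\sum_ig_i .
\]
Then $|g_i|\le4$, and
\begin{equation}\label{eq:center}
\E_i[g_i(c)]=0\ \text{ if }c_i=0,\qquad g_i(c)=0\ \text{ if }c_i=*.
\end{equation}
Since $\sum_{j\ne i}\hat d_{ij}\hat d_{ji}=P_n\sum_{j\ne i}\hat d_{ji}D_j\phi_i$, Lemmas \ref{lem:alg} and \ref{lem:local} give
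\begin{equation}\label{eq:norms}
[g_i]_3\le CK,\qquad[g_i]_3^*\le CK_*,\qquad[\hat v]_1\le CK^2,\qquad[\hat v]_1^*\le CK_*^2 .
\end{equation}

Writing $u^{-i}=u-D_iu$ shows that, at $c=0$,
\begin{equation}\label{eq:emp}
\Big|n(P_n-P)u-\sum_i\mathcal C_iu\Big|\le2[u]_1^* .
\end{equation}
Apply this to $H$, and use $nPH=\sum_iP\phi_i$ and $\sum_i|D_i\theta|\le K_*$. We obtain $W=n(\hat\theta-\theta)+O(K_*)$, which is the first bound in \eqref{eq:W}.

Sums of conditionally centered terms are controlled as follows.

\begin{lemma}\label{lem:sum}
Let $a_1,\dots,a_n$ be bounded real random variables with $\E_ia_i=0$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have $\|\sum_ia_i\|_2^2\le\sum_{i,j}\|\Pi_ja_i\|_2^2$. If the $a_i$ are statistics, the right side is at most $\sum_{i,j}\|D_ja_i\|_2^2\le\sum_i\|[a_i]_1^*\|_2^2$.
\item Suppose that the $a_i$ are statistics, possibly depending on $(Z_j^1)_{j\le n}$ as a parameter. Then for even $p\ge2$,
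\[
\Big\|\sum_ia_i\Big\|_p\le\sqrt{pn}\,\Big\|\max_i[a_i]_1\Big\|_p .
\]
\end{enumerate}
\end{lemma}

Introduce
\begin{gather*}
V:=\sum_{i,j}D_jg_i\,D_ig_j,\qquad\Gamma:=\sum_ig_i\,\Pi_iW,\qquad\Lambda:=\sum_i\Pi_iW,\\
\overline W:=|W|\vee\max_i|W^i|,\qquad U:=|\Lambda|+|\Gamma-V|+|V-n\hat v| .
\end{gather*}

\begin{lemma}\label{lem:err}
We have $\|\overline W\|_2\le Ck^4\sqrt n$ and $\|U\|_2\le Ck^8\sqrt n$. For even $p\ge\log n$,
\[
\|\overline W\|_p\le C(kp)^4\sqrt{pn},\qquad\|U\|_p\le C(kp)^8\sqrt{pn}.
\]
\end{lemma}

In particular, the second bound in \eqref{eq:W} holds.

\smallskip
\textbf{Step III. Integration by parts.}
The variable $q^if(T^i)$ does not involve $Z_i$. By \eqref{eq:center},
\begin{equation}\label{eq:ibp}
\E[qWf(T)]=\sum_i\E\big[g_i\nabla_i\{qf(T)\}\big]
=\sum_i\E\big[g_i\{qf'(T)\nabla_iT+q\omega_i+f(T^i)\nabla_iq\}\big],
\end{equation}
where $\omega_i:=\int_{T^i}^T\{f'(x)-f'(T)\}\dd x$. Since $h$ is nondecreasing, $|\omega_i|\le\nabla_iT\,\nabla_ih(T)$.

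Exchanging $Z_i$ and $Z_i^1$ bounds the second and third contributions to \eqref{eq:ibp}:
\begin{align*}
\sum_i\E|g_iq\omega_i|&\le\frac8\sigma\sum_i\E[\nabla_iT\,\nabla_ih(T)]=\frac{16}\sigma\,\E\Big[h(T)\sum_i\nabla_iT\Big],\\
\sum_i\E|g_if(T^i)\nabla_iq|&\le\frac{20}{\sigma^3}\,\E\big[|f(T)|\,J_0\big],\qquad J_0:=\sum_i|\nabla_i\hat v| .
\end{align*}
Next, $\sqrt n\,\nabla_iT=r\nabla_iW+W^i\nabla_ir$, and
\[
\sum_i|W^i\nabla_ir|\le5\sigma^{-3}J_1,\qquad J_1:=\sum_i|W^i|\,|\nabla_i\hat v| .
\]
Given $S$, the sums $\sum_i\nabla_iW$ and $\sum_ig_i\nabla_iW$ have means $\Lambda$ and $\Gamma$. Also, $|\Lambda|+|\Gamma-n\hat v|\le U$. Inserting these facts into \eqref{eq:ibp} and dividing by $\sqrt n$ gives \eqref{eq:stein} with
\[
\Xi:=C\{J_0+(J_1+U)/\sqrt n\}.
\]

It remains to prove \eqref{eq:Xi}. We have $|\nabla_i\hat v|\le|D_i\hat v|+|\hat v^i-\hat v^{-i}|$. Exchanging $Z_i$ and $Z_i^1$ in the second term and using \eqref{eq:norms}, we get
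\[
\E J_0\le2\,\E\sum_i|D_i\hat v|\le CK_*^2,\qquad
\E J_1\le\E\sum_i(|W^i|+|W|)|D_i\hat v|\le CK_*^2\,\E\overline W .
\]
Lemma \ref{lem:err} now yields $\E\Xi\le Ck^{12}$. Finally, $J_0\le CK^2$ and $J_1\le CK^2\overline W$ by \eqref{eq:norms}. The Cauchy--Schwarz inequality and Lemmas \ref{lem:local} and \ref{lem:err} give $\|\Xi\|_p\le C(kp)^{12}\sqrt p$.
\end{proof}

\appendix

\section{Proofs of the propositions and corollaries}

\subsection{Proof of Proposition \ref{prop:nondeg}}

Replacing $Y$ by $F(Y)$, assume that $Y$ is uniform on $[0,1]$. Write $Y_i=Q(X_i,\zeta_i)$, where $Q(x,\cdot)$ is the conditional quantile function and the $\zeta_i$ are independent uniform variables. Let $\mathcal G$ be generated by the covariates and the tie-breaking priorities, and put $w(x,x'):=\int_0^1|Q(x,u)-Q(x',u)|\dd u$. We use two facts.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The maximal in-degree of the $2$-NN graph is $o_\P(n)$.
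\item For $a=1,2$, we have $n^{-1}\sum_i\E\,w(X_i,X_{N_a(i)})\to0$.
\end{enumerate}
By separability, $\rho(X_1,X_{N_2(1)})\to0$ almost surely. Two points that share a neighbor within distance $\epsilon$ are within $2\epsilon$ of each other. Since $X$ has no atoms, $\P(\rho(X_1,X_2)\le2\epsilon)\to0$ as $\epsilon\to0$. This proves (a).

In the weakly continuous case, (b) follows by dominated convergence. In Euclidean space the in-degrees are bounded, so (b) follows by approximating $x\mapsto Q(x,\cdot)\in L^1[0,1]$ in mean by bounded continuous maps.

Let $\gamma$ be bounded and Lipschitz, and consider $n^{-1}\sum_i\gamma(Y_i,Y_{N_1(i)})$. By (b), replacing $Y_{N_1(i)}$ by $Q(X_i,\zeta_{N_1(i)})$ changes this average by $o_\P(1)$. After the replacement, its mean given $\mathcal G$ is an i.i.d.\ average. Its variance given $\mathcal G$ is $o_\P(1)$, by (a) and the Efron--Stein inequality. So the empirical law of the pairs $(Y_i,Y_{N_1(i)})$ converges weakly, in probability, to the law of $(Y,\tilde Y)$.

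Together with the Glivenko--Cantelli theorem, this gives $\xi_n\to\xi$ in probability. Then $\xi_n^\circ\to\xi$ by \eqref{eq:mse}. It also gives $\max_i|B_i/n-\bar H(Y_i)|\to0$ in probability, where $\bar H(t):=\P(Y\wedge\tilde Y\ge t)$ is continuous. Hence
\[
\frac1{n^3}\sum_i(A_i+B_i-2\bar A)^2\longrightarrow\Var[Y\wedge\tilde Y+\bar H(Y)]\ge\tau:=\E\big[\Var[Y\wedge\tilde Y\mid X,Y]\big].
\]
Here $\tau>0$ unless the law of $Y$ given $X$ is almost surely degenerate.

Now let $i,j$ be mutual NNs, with second neighbors $a$ and $b$. Uniformly over such pairs,
\[
A_i'A_j'/n^2=(Y_i\wedge Y_j-Y_i\wedge Y_a)(Y_i\wedge Y_j-Y_j\wedge Y_b)+o_\P(1).
\]
In the average over $i$, fact (b) lets us replace each $Y_l$ here by $Q(X_i,\zeta_l)$. Fact (a) then lets us replace the average by its mean given $\mathcal G$.

Let $y\wedge y'=\kappa_0+\kappa_1(y)+\kappa_1(y')+\kappa_2(y,y')$ be the Hoeffding decomposition under the law of $Y$ given $X=X_i$. By orthogonality, the conditional mean of the product is $\E\kappa_2^2+\ind(a=b)\E\kappa_1^2\ge0$. Therefore $\hat\sigma^2\ge36\tau-o_\P(1)$, and Theorem \ref{thm:main}(i) gives the CLT. \qed

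\subsection{Proof of Proposition \ref{prop:fail}}

If $Y$ is continuous and independent of $X$, then $\E[R_1\wedge R_2]=(n+1)/3$. So the mean of $\xi_n$ given the covariates is $-1/(n-1)$.

\smallskip
\textbf{Part (i).} Let $n_m:=2^{8^m}$. Define a pair of integers $(M,J)$ by
\[
\P(M=m,J=0)=n_m^{-1},\qquad\P(M=m,J=j)=n_m^{-13/4}\quad(m\ge1,\ 1\le j\le n_m^3),
\]
with the remaining mass at $(0,0)$. Let $X:=\zeta e+3e_M'+e_J''$, where $\zeta$ is an independent uniform variable on $[0,1]$, $e_0'':=0$, and all the other vectors are orthonormal. The squared distance between two such points is $(\zeta-\zeta')^2$ plus a term that is
\begin{itemize}[itemsep=0pt]
\item $0$ if they have the same $(M,J)$;
\item $1$ if they have the same $M$ and exactly one has $J=0$;
\item $2$ if they have the same $M$ and distinct nonzero $J$;
\item at least $18$ if they have different $M$.
\end{itemize}

Take $n=n_m$ and let $m\to\infty$. With probability tending to one, the following three events occur. No observation has $M>m$, since $\P(M>m)=O(n^{-2})$. Every value of $(M,J)$ with $M<m$ occurs at least twice, since each has probability at least $n^{-1/2}$. The observations with $M=m$ and $J\ge1$ number at least two and have distinct $J$. Call an observation with $(M,J)=(m,0)$ a hub. The number of hubs is asymptotically Poisson with mean one.

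Suppose there is no hub. The NN graph is then a disjoint union of NN graphs on a line, so its in-degrees are at most two. Changing one response changes $\xi_n$ by $O(1/n)$. By the Efron--Stein and Chebyshev inequalities, applied given the covariates,
\begin{equation}\label{eq:atom}
\P(|\xi_n-\E\xi_n|\le n^{-1/3})\ge e^{-1}-o(1).
\end{equation}

Let $\nu_j$ be the probability, given $S$, that a fresh $X$ has NN $X_j$. Then
\[
\xi_n^\circ=6\sum_j\nu_j(Y_j-Y_j^2/2)-2 .
\]
If there is exactly one hub, its $\nu_j$ is at least $(n^3-n)n^{-13/4}\ge n^{-1/4}/2$. So the standard deviation of $\xi_n^\circ$ is at least a constant times $n^{-1/4}$. By \eqref{eq:mse}, the same is true of $\xi_n$. Hence $n\Var[\xi_n]\to\infty$ along $n_m$. By \eqref{eq:atom}, the standardized coefficient is within $o(1)$ of zero with probability at least $e^{-1}-o(1)$, which excludes the limit $N(0,1)$.

\smallskip
\textbf{Part (ii).} Under $P_0$, let $X$ be uniform on the unit sphere, and let $Y$ be independent and uniform on $[1,2]$. Under $P'$, let $X$ be uniform on the ball of radius $1/10$, and let $Y$ be independent and uniform on $[0,1]$. Put $P_1:=(1-1/n)P_0+P'/n$, and call the observations drawn from $P'$ hubs.

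Two independent points of the sphere have inner product at least $0.39$ with probability at most $\exp(-0.39^2d/2)\le n^{-3}$. So, with probability at least $1-1/n$, all sample points on the sphere are more than $1.1$ apart. If this happens and there is a hub, the NN of every point on the sphere is a hub. Every $A_i$ is then at most the number of hubs, and $\xi_n=-2+o_\P(1)$. Given that there is no hub, the sample has law $P_0^n$. Since $\xi_n$ is bounded,
\[
\E_{P_1}\xi_n\to-2(1-e^{-1})<-1.2,\qquad\E_{P_0}\xi_n\to0,
\]
uniformly in $d\ge40\log n$.

Finally, $P_1^n\ge(1-1/n)^nP_0^n\ge P_0^n/4$. Under $P_0$, the interval therefore misses $\E_{P_1}\xi_n$ with probability at most $4\alpha$. It contains both means with probability at least $1-5\alpha$. \qed

\subsection{Proof of Corollary \ref{cor:knn}}

The misclassification loss is $k$-local and does not use $z'$. Thus $\hat h_i=\hat\theta=\hat L_n$, and the first term of $\hat v$ is $\hat L_n(1-\hat L_n)$.

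Deleting $Z_j$ can only move a prediction away from $Y_j$. So $\hat d_{ij}$ and $\hat d_{ji}$ both lie in $\{-1,0\}$ if $Y_i=Y_j$, and both lie in $\{0,1\}$ otherwise. The second term of $\hat v$ is therefore $2M_n/n$.

The rule and its opposite both have error at least $L^*$, so $L^*\le L_n\le1-L^*$. If $|\hat L_n-L_n|\le L^*/2$, then $\hat v\ge L^*/4$. By \eqref{eq:mse}, this condition fails with probability at most $Ck^8/\{n(L^*)^2\}$. Apply Theorem \ref{thm:loo}(i) with $\sigma^2=L^*/4$. \qed

\subsection{Proof of Corollary \ref{cor:xi}}

For bagged weights, mark each index independently with probability $\pi$, and rank the marked indices first, by distance. For kernel weights, rank the indices by $\mathsf e_j/\kappa(x,x_j)$, where the $\mathsf e_j$ are independent standard exponential variables. Let $j_1$ be the first index, and let $\iota:=\ind(y_{j_1}\ge y')$. Set $\iota:=0$ if the sample is empty, or if $j_1$ is unmarked or has $\kappa(x,x_{j_1})=0$.

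In both cases, the mean of $\iota$ over the auxiliary randomness is $\hat G(y'\mid x;s)$. With $\iota'$ an independent copy, the Brier score is the mean of the $2$-local score
\[
\{\ind(y\ge y')-\iota\}\{\ind(y\ge y')-\iota'\}.
\]
Since $\int\E[G_X(t)\{1-G_X(t)\}]\dd F(t)=(1-\xi)/6$, we have
\begin{equation}\label{eq:brier}
1-6\theta=\xi-6\int\E\big[\{\hat G(t\mid X;S)-G_X(t)\}^2\mid S\big]\dd F(t)\le\xi .
\end{equation}
Part (i) follows from Theorem \ref{thm:loo}(ii) for $-\Delta$. Part (ii) follows from Theorem \ref{thm:loo}(iii) with $t^2=2\log(M/\alpha)$ and a union bound. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:alg}}

The expansion writes $u$ as a polynomial in the indicators $\ind(c_i=b)$, $b\in\{1,2,*\}$. A product of two monomials is either zero or a monomial of degree at least that of each factor. This proves the first bound.

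For the second, write $u\at i=\sum_{b=0}^2\ind(c_i=b)\,u(c)(Z_i^b)$. The three indicators have seminorms at most $4$, $1$ and $1$.

The operator $\partial_i$ annihilates the monomials that do not involve $c_i$. It maps any other monomial to itself, possibly minus one monomial whose degree is lower by one. Hence
\[
[\partial_iu]_a\le2\sum_{|e|\le a+1,\ e_i\ne0}|\tilde u(e)| .
\]
Summing over $i$ gives the third bound with constant $2(a+1)$. The last two bounds follow from the first and third. For the starred seminorms, repeat the argument on $\{0,*\}^n$. \qed

\subsection{Proof of Lemma \ref{lem:local}}

First let $\phi$ be $k$-local. Fix $z$, and put $u(c):=\phi(z,\cdot\,;S(c))$. For the $l$-th ranking at $z$, list the indices $j$ in the order of their best-ranked copy among $Z_j^0,Z_j^1,Z_j^2$. Call $j$ a success if $Z_j^0$ is a best-ranked copy. Let $\mathcal R_l$ be the initial part of the list up to the $(k_l+4)$-th success, or the whole list if there are fewer successes. Put $\mathcal R:=\bigcup_l\mathcal R_l$.

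Suppose that $|c|\le4$ and $j\notin\mathcal R$. For each $l$, the sample $S(c)$ contains at least $k_l$ original observations that precede every copy of index $j$. Thus $u(c)$ is unchanged when $c_j$ is set to zero. It follows that, for $|e|\le4$, we have $\tilde u(e)=0$ unless all nonzero entries of $e$ lie in $\mathcal R$. Since $|\tilde u(e)|\le16$,
\[
[u]_4\le C(1+|\mathcal R|)^4 .
\]

Given the unordered triples $\{Z_j^0,Z_j^1,Z_j^2\}$, each list is fixed, and its successes are independent with probabilities at least $1/3$. So $|\mathcal R_l|$ is stochastically dominated by a sum of $k_l+4$ geometric variables with mean $3$. As $\sum_l(k_l+4)\le5k$, we get $\|(1+|\mathcal R|)^4\|_p\le C(kp)^4$ for all $p\ge1$.

For the starred seminorm, take $\mathcal R_l$ to consist of the first $k_l+4$ indices of the original sample. The same argument gives $[u]_4^*\le Ck^4$ deterministically.

By Minkowski's inequality, these bounds are preserved by averaging over $k$-local scores and over $z$. This treats $\theta$. For $\phi_i$, write
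\[
\phi_i(c)=\sum_{b=0}^2\ind(c_i=b)\,\phi(Z_i^b,\cdot\,;S(c)^{-i}).
\]
Apply the argument to the other $n-1$ indices, given $z=Z_i^b$. Let $K$ be the maximum of the resulting $n+1$ upper bounds. Taking the maximum costs a factor $(n+1)^{1/p}$ in $L^p$, and this factor is bounded for $p\ge\log n$. \qed

\subsection{Proof of Lemma \ref{lem:sum}}

\textbf{Part (i).} Since $a_i=\Pi_ia_i$ and the projections commute,
\[
\E[a_ia_j]=\E[\Pi_ja_i\,\Pi_ia_j]\le\tfrac12\|\Pi_ja_i\|_2^2+\tfrac12\|\Pi_ia_j\|_2^2 .
\]
Sum over $i$ and $j$. For a statistic, $a_i^{-j}$ does not involve $Z_j$, so $\Pi_ja_i=\Pi_jD_ja_i$.

\smallskip
\textbf{Part (ii).} Let $\Sigma:=\sum_ia_i$, and let $\nabla_i'$ denote the difference caused by replacing $Z_i$ with $Z_i^2$. For even $p$, convexity gives
\[
|x^{p-1}-y^{p-1}|\le\tfrac{p-1}2|x-y|(x^{p-2}+y^{p-2}).
\]
Exchanging $Z_i$ and $Z_i^2$ in both steps, we obtain
\[
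\E\Sigma^p=\frac12\sum_i\E[\nabla_i'a_i\,\nabla_i'(\Sigma^{p-1})]
\le\frac{p-1}2\,\E\Big[\Sigma^{p-2}\sum_{i,j}|\nabla_i'a_i|\,|\nabla_i'a_j|\Big].
\]
Since $\sum_i|\nabla_i'a_j|\le[a_j]_1$, the double sum is at most $n\max_j[a_j]_1^2$. H\"older's inequality finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:err}}

\textbf{Part I. $L^2$ bounds for $\overline W$, $\Lambda$ and $\Gamma-V$.}
By \eqref{eq:center}, $\E_lD_Ig_l=0$ for every $l$ and every $I$. Lemma \ref{lem:sum}(i) and \eqref{eq:norms} give
\begin{equation}\label{eq:DW}
\sum_{|I|\le2}\|D_IW\|_2^2\le\sum_l\sum_{|I|\le2}\sum_j\|D_{I\cup\{j\}}g_l\|_2^2\le6\sum_l\big\|[g_l]_3^*\big\|_2^2\le CK_*^2n .
\end{equation}
Now $\overline W\le|W|+\{\sum_i(\nabla_iW)^2\}^{1/2}$ and $\|\nabla_iW\|_2\le2\|D_iW\|_2$. Hence $\|\overline W\|_2\le CK_*\sqrt n$.

Apply Lemma \ref{lem:sum}(i) to $a_i=\Pi_iW$. Since $\Pi_j\Pi_iW=\Pi_j\Pi_iD_iD_jW$, the bound \eqref{eq:DW} gives $\|\Lambda\|_2\le CK_*\sqrt n$.

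Let $\mu_i:=\E_iD_iW$, so that $\Pi_iW=D_iW-\mu_i$. Then
\[
\Gamma-V=\sum_j\Big(\sum_ig_i^{-j}D_ig_j\Big)-\sum_ig_i\mu_i .
\]
The $j$-th bracket is a statistic annihilated by $\E_j$. By Lemma \ref{lem:alg}, its seminorm $[\cdot]_1^*$ is at most $CK_*^2$. So the first sum has $L^2$ norm at most $CK_*^2\sqrt n$.

For the second sum, $\E_i[g_i\mu_i]=0$. The variable $g_i^{-j}\E_i[(D_iW)^{-j}]$ does not involve $Z_j$, and $g_i\mu_i$ differs from it by
\[
\mu_iD_jg_i+g_i^{-j}\,\E_iD_iD_jW .
\]
Lemma \ref{lem:sum}(i), \eqref{eq:norms} and \eqref{eq:DW} therefore yield
\[
\Big\|\sum_ig_i\mu_i\Big\|_2^2\le CK_*^2\sum_i\|D_iW\|_2^2+C\sum_{i,j}\|D_iD_jW\|_2^2\le CK_*^4n .
\]

\textbf{Part II. $L^p$ bounds for the same variables.}
Lemma \ref{lem:sum}(ii) gives $\|W\|_p\le C\sqrt{pn}\,\|K\|_p$. Each $W^i$ has the law of $W$, and $p\ge\log n$, so the same bound holds for $\overline W$.

Let $\E'$ denote expectation given $S$, so that $\Pi_ig_j=\E'\nabla_ig_j$. Using $\Pi_ig_i=D_ig_i=g_i$, we have
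\begin{align*}
\Lambda&=W+\E'\sum_j\Big(\sum_{i\ne j}\nabla_ig_j\Big),\\
\Gamma-V&=\E'\sum_j\Big(\sum_{i\ne j}g_i^{-j}\nabla_ig_j\Big)+\E'\sum_i\Big(\sum_{j\ne i}(g_j^{-i}-g_j^i)D_jg_i\Big).
\end{align*}
By \eqref{eq:center}, each bracket has mean zero over the observation named by its outer index. By Lemma \ref{lem:alg} and \eqref{eq:norms}, its seminorm $[\cdot]_1$ is at most $CK^2$. Jensen's inequality and Lemma \ref{lem:sum}(ii) give
\[
\|\Lambda\|_p+\|\Gamma-V\|_p\le C\sqrt{pn}\,\|K^2\|_p\le C(kp)^8\sqrt{pn}.
\]

\textbf{Part III. The variable $V-n\hat v$.}
Suppose that $u$ is a statistic with $[u]_2\le CK^2$ and $[u]_2^*\le CK_*^2$. Then $\E_i\mathcal C_iu=0$, $[\mathcal C_iu]_1\le CK^2$ and $[\mathcal C_iu]_1^*\le CK_*^2$. By \eqref{eq:emp} and Lemma \ref{lem:sum},
\begin{equation}\label{eq:PnP}
\|(P_n-P)u\|_2\le Ck^8/\sqrt n,\qquad\|(P_n-P)u\|_p\le C(kp)^8\sqrt{p/n}.
\end{equation}

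The diagonal terms of $V$ are $g_i^2$. Put $\psi_i:=\hat\ell_i+\hat h_i-2\hat\theta$. At $c=0$,
\[
\psi_i-g_i=(P_n-P)(\phi_i-H)-(\hat\theta-\theta)+(D_iH)(Z_i)-PD_iH-D_i\theta .
\]
Since $|\psi_i|\le4$, $|g_i|\le4$ and $n(\hat\theta-\theta)=W+O(K_*)$,
\begin{equation}\label{eq:diag}
\sum_i|\psi_i^2-g_i^2|\le8\sum_i|(P_n-P)(\phi_i-H)|+8|W|+CK_* .
\end{equation}

For the off-diagonal terms we use, twice, the identity
\[
\sum_{i\ne j}(x_{ij}x_{ji}-y_{ij}y_{ji})=\sum_{i\ne j}(x_{ij}-y_{ij})(x_{ji}+y_{ji}).
\]
Let $d_{ij}:=PD_j\phi_i$ for $i\ne j$. The definition of $g_i$ gives $|D_jg_i-d_{ij}|\le\delta_j+\delta_{ij}$, where
\[
\delta_j:=|D_j\theta|+2|D_jH|,\qquad\delta_{ij}:=|D_iD_j\theta|+2|D_iD_jH| .
\]
Here $\sum_j\delta_j+\sum_{i\ne j}\delta_{ij}\le CK_*$. For each $j$, also $\sum_{i\ne j}(|D_ig_j|+|d_{ji}|)\le CK_*$. Hence
\begin{equation}\label{eq:off1}
\Big|\sum_{i\ne j}(D_jg_i\,D_ig_j-d_{ij}d_{ji})\Big|\le CK_*^2 .
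\end{equation}
The second use of the identity gives
\begin{equation}\label{eq:off2}
\sum_{i\ne j}(\hat d_{ij}\hat d_{ji}-d_{ij}d_{ji})=\sum_i(P_n-P)u_i,\qquad u_i:=\sum_{j\ne i}(\hat d_{ji}+d_{ji})D_j\phi_i .
\end{equation}
By Lemma \ref{lem:alg}, the bounds \eqref{eq:PnP} apply to $u_i$ and to $\phi_i-H$. Combining \eqref{eq:diag}--\eqref{eq:off2} with the bounds on $W$ gives
\[
\|V-n\hat v\|_2\le Ck^8\sqrt n,\qquad\|V-n\hat v\|_p\le C(kp)^8\sqrt{pn}.
\]
Together with Parts I and II, this proves the lemma. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Austern, M. and Zhou, W. (2020). Asymptotics of cross-validation. arXiv:2001.11111.
\item Azadkia, M. and Chatterjee, S. (2021). A simple measure of conditional dependence. \emph{Ann. Statist.} 49, 3070--3102.
\item Azadkia, M., Chen, L. and Han, F. (2025). Bias correction for Chatterjee's graph-based correlation coefficient. Preprint.
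\item Bayle, P., Bayle, A., Janson, L. and Mackey, L. (2020). Cross-validation confidence intervals for test error. arXiv:2007.12671.
\item Celisse, A. and Mary-Huard, T. (2018). Theoretical analysis of cross-validation for estimating the risk of the $k$-nearest neighbor classifier. \emph{J. Mach. Learn. Res.} 19.
\item Chatterjee, S. (2007). Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 305--321.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\item Chatterjee, S. (2021). A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116, 2009--2022.
\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Chen, Y., He, S. and Chen, X. (2026). Directional dependence in metric spaces: measuring strength and quantifying uncertainty. arXiv:2612.11143.
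\item Deb, N., Ghosal, P. and Sen, B. (2020). Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768.
\item Dette, H. and Han, F. (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.
\item Dette, H., Siburg, K. F. and Stoimenov, P. A. (2013). A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40, 21--41.
\item Devroye, L. and Wagner, T. J. (1979). Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Trans. Inform. Theory} 25, 202--207.
\item Gao, M., Han, F. and Li, Q. (2026). Limit theorems of Azadkia-Chatterjee's conditional graph correlation. arXiv:2606.15433.
\item H\"ormann, S. and Strenger, D. (2024). Azadkia-Chatterjee's dependence coefficient for infinite dimensional data. arXiv:2405.07732.
\item Kroll, M. (2024). Asymptotic normality of Chatterjee's rank correlation. Preprint.
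\item Last, G., Molchanov, I. and Schulte, M. (2022). Normal approximation of Kabanov-Skorohod integrals on Poisson spaces. arXiv:2211.02009.
\item Lei, J. (2025). A modern theory of cross-validation through the lens of stability. arXiv:2505.23592.
\item Lin, Z. and Han, F. (2022). Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031.
\item Rogers, W. H. and Wagner, T. J. (1978). A finite sample distribution-free performance bound for local discrimination rules. \emph{Ann. Statist.} 6, 506--514.
\item Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108.
\item Shi, H., Drton, M. and Han, F. (2021). On Azadkia-Chatterjee's conditional dependence coefficient. arXiv:2108.06827.
\item Stone, C. J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.} 5, 595--620.
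\item \emph{The variance of cross-validation in the proportional regime: exact laws and critical learners}. arXiv:2612.41595.
\item Zhang, L. and Janson, L. (2020). Floodgate: inference for model-free variable importance. arXiv:2007.01283.
\end{list}

\end{document}
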